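\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the Kugler--Wachtel bounds]
{A short proof of the Kugler--Wachtel bounds for the maximum of a random walk with negative drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the maximum of a random walk with negative drift. Kugler and Wachtel bounded the tail of $M$
under power moment conditions by cutting the path into cycles and truncating each cycle at its own level.
We show that one level is enough: the cost of truncating all increments at once is controlled by a
one-line renewal inequality. This gives a shorter proof and a sharper bound.
In the finite variance case the original statement needs a small correction, as we show by an example.
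\end{abstract}

\maketitle

\section{Introduction and statement of results}
Let $X,X_1,X_2,\ldots$ be independent, identically distributed, integrable random variables with
$a:=-\mathbf{E}[X]>0$, and put
$$
S_0:=0,\quad S_n:=X_1+\ldots+X_n,\quad M:=\max_{n\ge0}S_n.
$$
We exclude the trivial case $\mathbf{P}(X>0)=0$ and write
$$
\overline F(y):=\mathbf{P}(X>y),\quad G(y):=\int_y^\infty\overline F(v)dv=\mathbf{E}[(X-y)^+].
$$
The tail of $M$ is a ruin probability in risk theory and the tail of a stationary waiting time in queueing theory.
If $\mathbf{E}[e^{hX}]\le1$ for some $h>0$, it obeys the Lundberg inequality $\mathbf{P}(M>x)\le e^{-hx}$,
whose martingale proof is due to Kingman \cite{K64}. If the integrated tail is subexponential, then
$\mathbf{P}(M>x)\sim G(x)/a$ as $x\to\infty$, see Veraverbeke \cite{V77}.

Non-asymptotic bounds for heavy tails are traditionally derived from the ladder heights of the walk.
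For the compound Poisson model, where their distribution is explicit, Dickson \cite{D94} and Cai and Garrido \cite{CG99}
obtained bounds from a truncated Lundberg condition. Denisov and Wachtel \cite{DW12} and Denisov and Kugler \cite{DK14}
avoid ladder heights by building supermartingales from $G$, but need regularity of $\overline F$.

Kugler and Wachtel \cite{KW} found explicit bounds which require power moments only. They use the stopping time
$$
\tau=\tau_z:=\min\{n\ge1:S_n\le-z\},\quad z>0,
$$
and the cycle maximum $M_\tau:=\max_{n\le\tau}S_n$. Their proof starts from
$$
\mathbf{P}(M>x)\le\sum_{j=0}^\infty\mathbf{P}(M_\tau>x+jz),
$$
estimates the $j$-th term by truncation at the level $\theta(x+jz)$, and then bounds the two resulting series.
The level has to grow with $j$ because every cycle is charged with the probability of containing a jump above that level.

We keep the level $y$ fixed and charge a jump only for its excess over $y$. Neither cycle maxima nor series are then needed.
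Call $h>0$ \emph{admissible} for $y$ if
$$
\mathbf{E}[e^{h(X\wedge y)}]\le1.
$$
\begin{theorem}\label{T1}
Let $x,y,z>0$ and let $h$ be admissible for $y$. Then
\begin{equation}\label{T1.1}
\mathbf{P}(M>x)\le e^{-hx}+\mathbf{E}[\tau_z]\left(\frac{G(y)}{z}+\overline F(y)\right).
\end{equation}
\end{theorem}
The first term is the Lundberg bound for the walk with increments $X_i\wedge y$. Janssen and Zwart \cite{JZ25}
have studied the maximum of that truncated walk by finding admissible values of $h$. The second term is the price of
returning to the original walk. We obtain it by restarting the walk at $\tau_z$, as in \cite{KW}, but we apply the restart to a
renewal function, in the manner of the classical subadditivity argument.

We now turn to power moments. There are two settings.
\begin{itemize}
\item[(A)] $A_t:=\mathbf{E}[|X|^t]<\infty$ for some $t\in(1,2]$. Here we put
$$
u:=\frac{ay^{t-1}}{A_t}.
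$$
\item[(B)] $A_{t,+}:=\mathbf{E}[(X^+)^t]<\infty$ for some $t>2$, and $\mathbf{Var}(X)\le\sigma^2<\infty$.
Here we fix $\alpha\in(0,1)$ and put
$$
\beta:=1-\alpha,\quad u:=\frac{\beta ay^{t-1}}{A_{t,+}},\quad h_1:=\frac{2\alpha a}{e^t\sigma^2}.
$$
\end{itemize}
In both settings $\ell:=\log(1+u)$. In setting (B) we shall also use the condition
\begin{equation}\label{E}
y\ge2a\quad\text{or}\quad\sigma^2\ge a^2.
\end{equation}

The next statement is the main result of \cite{KW}, written in terms of $u$. It is Theorem~7 in the arXiv version,
to which all our references are made.
\begin{theorem}\label{T2}
Let $x>0$, $\theta\in(0,1)$, $y=\theta x$ and $0<z\le y/(t-1)$. Assume that either
\begin{itemize}
\item[(i)] {\rm(A)} holds and $\ell\ge1$, or
\item[(ii)] {\rm(B)} and \eqref{E} hold and $\theta\le\ell\le h_1y$.
\end{itemize}
Then
\begin{equation}\label{T2.1}
\mathbf{P}(M>x)\le\frac{3a\mathbf{E}[\tau_z]}{(t-1)z}\,\ell\,u^{-1/\theta}
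+\left(1+u^{-1/\theta}\right)\mathbf{E}[\tau_z]\left(\frac{G(y)}{\theta z}+\overline F(y)\right).
\end{equation}
\end{theorem}
The proof shows that the second summand can be replaced by the smaller one from \eqref{T1.1}.
In case (i) the first summand can be replaced by $(1+u)^{-1/\theta}$, and then every $z>0$ is allowed.

\begin{remark}\label{R1}
In \cite{KW}, part (ii) is stated with $\sigma^2=\mathbf{Var}(X)$ and without \eqref{E}. So we prove that statement except
when both $\theta x<2a$ and $\mathbf{Var}(X)<a^2$. In this range it is false in general, see Subsection~\ref{S4}.
The error arises because a Fuk--Nagaev estimate is used there with the variance in place of the second moment.
For $\sigma^2=\mathbf{E}[X^2]$ condition \eqref{E} is automatic. It also holds in the two regimes where \cite{KW} applies the bound,
namely $x\to\infty$, and $a\to0$ with fixed variance.
\hfill$\diamond$
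\end{remark}

Although we do not need them, the bounds of \cite{KW} for $M_\tau$ follow from the same supermartingale.
\begin{theorem}\label{T3}
Let $x,y,z>0$. Under {\rm(A)} assume $\ell\ge1$ and put $h=\ell/y$. Under {\rm(B)} assume \eqref{E} and put
$h=\min\{h_1,\ell/y\}$. Then
\begin{equation}\label{T3.1}
\mathbf{P}(M_\tau>x)\le\mathbf{E}[\tau_z]\left(\frac{ah+\overline F(y)}{e^{hx}-1}+\overline F(y)\right).
\end{equation}
\end{theorem}
For $h=h_1$ this is the inequality of \cite[Theorem 3(i)]{KW}. For $h=\ell/y$ and $y\le x$ (a restriction which is implicit in \cite{KW})
we have $e^{hx}-1\ge u^{x/y}$, and \eqref{T3.1} gives the inequalities of \cite[Theorems 1 and 3(ii)]{KW}.
Remark~\ref{R1} applies here too.

\section{Proofs}
Besides optional stopping and the strong Markov property we use only the standard facts that $\mathbf{E}[\tau]<\infty$ and,
by Wald's identity,
\begin{equation}\label{Wald}
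a\mathbf{E}[\tau]=-\mathbf{E}[S_\tau]\ge z.
\end{equation}
Throughout, $Y:=X\wedge y$. Recall that $X$ is independent of the walk.

\subsection{Proof of Theorem \ref{T1}}
Put
$$
\psi(s):=\min\{1,e^{h(s-x)}\},\quad D(s):=\mathbf{E}[\psi(s+X)-\psi(s+Y)].
$$
The function $\psi$ is non-decreasing with values in $[0,1]$, so $0\le D\le\overline F(y)$.
Admissibility gives $\mathbf{E}[\psi(s+Y)]\le\psi(s)$. Hence $\psi(S_n)-\sum_{j<n}D(S_j)$ is a supermartingale, and
\begin{equation}\label{stop}
\mathbf{E}[\psi(S_T)]\le e^{-hx}+\mathbf{E}\Big[\sum_{0\le n<T}D(S_n)\Big]
\end{equation}
for every bounded stopping time $T$. Fix $N\ge1$ and take $T=\nu\wedge N$, where $\nu:=\inf\{n:S_n>x\}$.
Since $D\ge0$, we obtain
\begin{equation}\label{H}
\mathbf{P}(\nu\le N)\le e^{-hx}+\mathbf{E}[H(X)-H(Y)],\quad H(s):=\sum_{n=0}^{N-1}\mathbf{E}[\psi(s+S_n)].
\end{equation}

Bounding the terms before time $\tau$ by $1$ and using $z\le-S_\tau$ for the others, we have
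$$
\sum_{n=0}^{N-1}\psi(s+z+S_n)\le\tau+\sum_{n=0}^{N-1}\psi(s+S_{\tau+n}-S_\tau).
$$
By the strong Markov property, taking expectations gives
$$
H(s+z)\le\mathbf{E}[\tau]+H(s)\quad\text{for all }s.
$$
As $H$ is non-decreasing and $X-Y=(X-y)^+$, it follows that
$$
H(X)-H(Y)\le\mathbf{E}[\tau]\left\lceil\frac{(X-y)^+}{z}\right\rceil
\le\mathbf{E}[\tau]\left(\frac{(X-y)^+}{z}+\mathbf{1}_{\{X>y\}}\right).
$$
Insert this into \eqref{H} and let $N\to\infty$.\qed

\subsection{Proof of Theorem \ref{T2}}
It remains to choose $h$. The estimates in the following lemma are those of Fuk and Nagaev \cite{FN71,N79}, except that in (ii)
we expand the exponential about the mean, so that the variance appears.
\begin{lemma}\label{L1}
{\rm(i)} Under {\rm(A)}, $h=\ell/y$ is admissible if $\ell\ge1$.

{\rm(ii)} Under {\rm(B)}, a number $h\in(0,th_1]$ is admissible if $hy\le t$ or $e^{hy}-1\le ku$, where $k:=(1/t+a/y)^{-1}$.
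\end{lemma}
\begin{proof}
(i) For all real $v$,
$$
e^{\ell(v\wedge1)}\le1+\ell v+(e^\ell-1)|v|^t.
$$
This follows from the power series if $|v|\le1$, is obvious if $v>1$, and follows from $\ell\le e^\ell-1$ if $v<-1$.
Taking $v=X/y$ we get
$$
\mathbf{E}[e^{hY}]\le1-\frac{\ell a}{y}+\frac{uA_t}{y^t}=1-(\ell-1)\frac ay\le1.
$$

(ii) Put $b:=ha$ and note that $e^{hY}\le e^{(hX)\wedge t}+(e^{hY}-e^t)^+$. For all real $w$,
$$
e^{w\wedge t}\le e^{-b}(1+w+b)+e^t\frac{(w+b)^2}{(t+b)^2}.
$$
This is obvious if $w>t$, and for $w\le t$ it holds because $(e^r-1-r)/r^2$ increases in $r\in\mathbb{R}$.
Take $w=hX$. Since $e^th^2\sigma^2\le2t\alpha b$ and $(t+b)^2\ge2t(1+b)$,
$$
\mathbf{E}[e^{(hX)\wedge t}]\le e^{-b}+\frac{e^th^2\sigma^2}{(t+b)^2}\le\frac{1+\alpha b}{1+b}=1-\frac{\beta b}{1+b}.
$$
If $hy\le t$, then $(e^{hY}-e^t)^+=0$ and we are done. Otherwise $b>ta/y$. As $e^{hs}/s^t$ increases for $s\ge t/h$,
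on the event $\{hY>t\}$ we have $e^{hY}-e^t\le(e^{hy}-1)(Y/y)^t$. Therefore
$$
\mathbf{E}[(e^{hY}-e^t)^+]\le\frac{kuA_{t,+}}{y^t}=\beta\,\frac{ta/y}{1+ta/y}\le\frac{\beta b}{1+b}.
$$
The last two displays give $\mathbf{E}[e^{hY}]\le1$.
\end{proof}
Under (B) and \eqref{E},
\begin{equation}\label{k}
h_1y>1\quad\text{implies}\quad k\ge1.
\end{equation}
Indeed, if $y\ge2a$ then $k\ge1$, and if $y<2a$ then $\sigma^2\ge a^2$ and $h_1y<4e^{-2}<1$.

Now put $K:=3a\mathbf{E}[\tau]/((t-1)z)$. From \eqref{Wald}, and from $\tau\ge1$ and $(t-1)z\le y$, we get
$$
K\ge\frac{3}{t-1}\quad\text{and}\quad K\ge\frac{3a}{y}.
$$
We take $h=y^{-1}\log(1+cu)$, so that $e^{-hx}\le(cu)^{-1/\theta}$. By Theorem~\ref{T1}, it suffices to find $c>0$
such that $h$ is admissible and $c^{-1/\theta}\le K\ell$.

In case (i) take $c=1$. Lemma~\ref{L1}(i) applies, and $K\ell\ge3$.

In case (ii) every $c\le t$ gives $hy\le t\ell\le th_1y$, because $1+tu\le(1+u)^t$.
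If $\ell\le1$, take $c=t$. Then $hy\le t$, so Lemma~\ref{L1}(ii) applies, and
$$
c^{-1/\theta}\le\frac{2^{1-1/\theta}}{t}\le\frac{2\theta}{t}\le K\ell.
$$
If $\ell>1$, take $c=k\le t$. Lemma~\ref{L1}(ii) applies again, and \eqref{k} gives
$$
c^{-1/\theta}\le\frac1k=\frac1t+\frac ay\le K\ell.
$$
This proves \eqref{T2.1}.\qed

\subsection{Proof of Theorem \ref{T3}}
The chosen $h$ is admissible by Lemma~\ref{L1} and \eqref{k}.
Apply \eqref{stop} with $T=\nu\wedge\tau\wedge N$, use $D\le\overline F(y)$ and let $N\to\infty$. This gives
$$
e^{hx}\mathbf{E}[\psi(S_{\nu\wedge\tau})]\le1+e^{hx}\overline F(y)\mathbf{E}[\tau].
$$
Checking the cases $\nu<\tau$ and $\tau<\nu$ separately, we see that
$$
e^{hx}\psi(S_{\nu\wedge\tau})\ge1+hS_\tau+(e^{hx}-1)\mathbf{1}_{\{M_\tau>x\}}.
$$
Taking expectations and using \eqref{Wald} yields \eqref{T3.1}.\qed

\subsection{The example for Remark \ref{R1}}\label{S4}
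For small $y>0$ let $X=y$ with probability $y^2$ and $X=-1$ otherwise. Take
$$
t=3,\quad\alpha=\tfrac12,\quad\theta=\tfrac59,\quad x=\tfrac95y,\quad z=\tfrac12y,\quad\sigma^2=\mathbf{Var}(X).
$$
As $y\to0$ we have $a\to1$, $\sigma^2\sim y^2$, $u\sim y^{-3}/2$ and $h_1y\sim e^{-3}y^{-1}$.
Thus, for small $y$, all assumptions of Theorem~\ref{T2}(ii) except \eqref{E} hold.
Moreover, $\overline F(y)=G(y)=0$, and $a\mathbf{E}[\tau]\le z+1$ by Wald's identity.
So the right-hand sides of \eqref{T2.1} and \eqref{T3.1} are $O(y^{22/5}\log(1/y))=o(y^4)$. But $2y>x$, and therefore
$$
\mathbf{P}(M>x)\ge\mathbf{P}(M_\tau>x)\ge\mathbf{P}(X_1=X_2=y)=y^4.
$$
Hence \eqref{E} cannot be omitted from either theorem.

\begin{thebibliography}{99}
\bibitem{CG99} Cai, J. and Garrido, J.
Two-sided bounds for ruin probabilities when the adjustment coefficient does not exist.
\emph{Scand. Actuar. J.} (1999), 80--92.

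\bibitem{DK14} Denisov, D. and Kugler, J.
Heavy traffic and heavy tails for the maximum of a random walk. arXiv:1403.7325.

\bibitem{DW12} Denisov, D. and Wachtel, V.
Martingale approach to subexponential asymptotics for random walks.
\emph{Electron. Commun. Probab.} \textbf{17} (2012); arXiv:1111.6810.

\bibitem{D94} Dickson, D.C.M.
An upper bound for the probability of ultimate ruin.
\emph{Scand. Actuar. J.} (1994), 131--138.

\bibitem{FN71} Fuk, D.Kh. and Nagaev, S.V.
Probability inequalities for sums of independent random variables.
\emph{Theory Probab. Appl.} \textbf{16} (1971), 643--660.

\bibitem{JZ25} Janssen, A.J.E.M. and Zwart, B.
Infinite-horizon Fuk--Nagaev inequalities.
\emph{J. Appl. Probab.} \textbf{62} (2025), 1076--1088.

\bibitem{K64} Kingman, J.F.C.
A martingale inequality in the theory of queues.
\emph{Proc. Cambridge Philos. Soc.} \textbf{60} (1964), 359--361.

\bibitem{KW} Kugler, J. and Wachtel, V.
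Upper bounds for the maximum of a random walk with negative drift.
\emph{J. Appl. Probab.} \textbf{50} (2013), 1131--1146; arXiv:1107.5400.

\bibitem{N79} Nagaev, S.V.
Large deviations of sums of independent random variables.
\emph{Ann. Probab.} \textbf{7} (1979), 745--789.

\bibitem{V77} Veraverbeke, N.
Asymptotic behaviour of Wiener--Hopf factors of a random walk.
\emph{Stochastic Process. Appl.} \textbf{5} (1977), 27--37.
\end{thebibliography}
\end{document}
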